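# On the number of singular fibres of a semistable pencil of curves in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the least number of singular fibres of a non-isotrivial semistable family of curves of genus two over the projective line, in characteristic $p>0$, is four if $p\le 11$ and five if $p\ge 13$. In every genus and every odd characteristic, we also classify the families with four singular fibres which satisfy the canonical class inequality.

## 0. Introduction.

Let $k$ be an algebraically closed field. By a *pencil* we mean a non-isotrivial, relatively minimal, semistable fibration $\pi:X\to\mathbb P^1_k$ of genus $g\ge2$, where $X$ is a smooth projective surface. Szpiro asked how few singular fibres a pencil can have. Write $s$ for their number, and $\omega$ for the relative dualizing sheaf. The following results are known:

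(1) In characteristic $0$, Beauville proved that $s\ge4$ and conjectured that $s\ge5$ (cf. [Be]). Tan proved this conjecture by showing that the canonical class inequality $\omega^2\le(2g-2)(s-2)$ of [Vo] is strict (cf. [Ta]). The value $5$ occurs in genus two (cf. [Xi]).

(2) In characteristic $p>0$, Nguyen proved that $s\ge4$ (cf. [Ng]).

(3) Sun and Xu recently found a pencil of genus two with $s=4$ in characteristic $5$ (cf. [Su-Xu], Theorem 1.5).

Thus Beauville's conjecture can fail in positive characteristic, and one is led to the following:

**Question 6.1.** For a given genus, in which characteristics is there a pencil with four singular fibres?

To our knowledge, the answer was not known in any genus. Our main result gives it in genus two, and settles Szpiro's problem in that genus.

**Theorem 6.2.** *In characteristic $p>0$, the least number of singular fibres of a pencil of genus two is $4$ if $p\le11$, and $5$ if $p\ge13$.*

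For $s=4$, the canonical class inequality reads $\omega^2\le4g-4$. Under this condition we answer Question 6.1 in all genera.

**Theorem 4.1.** *Let $p$ be odd. The pencils with four singular fibres and $\omega^2\le4g-4$ are exactly those attached in 3.1 to pairs of isogenies of elliptic curves. There is one of genus $g$ if and only if one of the integers*
$$g,\qquad 2g\pm1,\qquad 4g\pm1,\qquad 4g\pm3$$
*is a power of $p$. In particular, there is none if $p>4g+3$.*

The canonical class inequality is not available in characteristic $p$. For $g\ge3$ we do not know how to remove this hypothesis. Theorem 6.2 is unconditional.

The proofs rest on one observation. Let $f(t)$ be a quartic vanishing at the four critical values, and let $x(t)$ be a branch point of a hyperelliptic pencil. Semistability makes $f(t)(dx/dt)^2$ regular on the branch curve, including at its double points. This forces all the branch points to satisfy one differential equation $f\cdot(dx/dt)^2=Y(x,t)$, with $Y$ quartic in $x$.

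Sections 1 and 2 contain general facts on pencils and the basic local computation. In section 3 we construct examples, and in section 4 we prove Theorem 4.1. In section 5 we compute the Kodaira–Spencer form in genus two. The main result is proved in section 6.

## 1. Pencils and the toric rank of their fibres.

From now on $k$ has characteristic $p>0$. For a pencil $\pi$, let $F$ be the class of a fibre, $\mathcal E:=\pi_*\omega$, and $\lambda:=\deg\mathcal E$. We use the following facts from [Sz].

**1.1. Theorem (Szpiro):** *One has $\lambda>0$. If the Kodaira–Spencer class of $\pi$ is zero, then the stable model of $\pi$ is the Frobenius pull-back of the stable model of another pencil, which has the same number of singular fibres and invariant $\lambda/p$.*

The next statement is a form of Beauville's argument in [Be].

**1.2. Proposition:** *Let $S\subset\mathbb P^1$ be a set of four points, outside which $\pi$ is smooth. Let $a$ be the dimension of the $k(t)/k$-trace of the generic Jacobian. Then the Jacobian of each fibre over $S$ has toric rank $g-a$.*

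**Proof:** Let $r_s$ be the toric rank at $s\in S$. The trace has good reduction, so $r_s\le g-a$. Let $j$ be the inclusion of $\mathbb P^1-S$, and let $V=R^1\pi_*\mathbb Q_\ell$ on this open set, with $\ell\ne p$. The local monodromy is unipotent, hence tame, and its invariants have codimension $r_s$. The Grothendieck–Ogg–Shafarevich formula gives $\chi(j_*V)=4g-\sum r_s$. By the Lang–Néron theorem and duality, $h^0(j_*V)=h^2(j_*V)=2a$. Hence $\sum r_s\ge4(g-a)$. $\square$

## 2. The velocity of the branch points.

In this section $p$ is odd. Put $\mathcal O=k[[t]]$ and $\partial=t\,d/dt$. A dot denotes $d/dt$.

Let $G\in\mathcal O[x]$ be monic and separable over $k((t))$, and suppose that the roots of its reduction have multiplicity at most two. A double root $a$ of the reduction corresponds to a factor
$$(x-\xi)^2-t^mv,\qquad \xi\in\mathcal O,\quad v\in\mathcal O^\times,\quad m\ge1.$$
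We call the two roots of this factor a *twin of thickness $m$*. Their difference has valuation $m/2$. The corresponding node of $y^2=G$ gives $m$ nodes in the regular model.

**2.1. Lemma:** *Let $A=\mathcal O[x]/(G)$, and extend $d/dt$ to $A[1/t]$.*

*(i) One has $\partial x\in A$. Modulo $t$, it is $0$ at a simple root, and $\frac m2(x-a)$ at a double root $a$ of thickness $m$.*

*(ii) One has $t\dot x^2\in A$. It vanishes at every closed point, except at the double roots of thickness $1$.*

**Proof:** At a simple root, $x\in\mathcal O$. At a double root, put $M=(m+\partial v/v)/2$. Then
$$\partial x=t\dot\xi+M(x-\xi),\qquad t\dot x^2=t\dot\xi^2+2M\dot\xi(x-\xi)+M^2t^{m-1}v.\qquad\square$$

## 3. Pencils with four or five singular fibres.

**3.1. Definition:** Let $p$ be odd. Let $\alpha,\beta:E\to E'$ be isogenies of elliptic curves such that:

(i) $\alpha+\beta$ is separable, with kernel $H\subset E[2]$;

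(ii) $\alpha-\beta$ is non-zero and inseparable, and its kernel on $E(k)$ is $H$.

Then $\alpha$ and $\beta$ are separable, and $\deg(\alpha-\beta)=q|H|$ for a power $q>1$ of $p$. The parallelogram law gives $\deg\alpha+\deg\beta=|H|(q+1)/2$. Choose $T\subset E[2]-H$ such that
$$|H|(q+1)/2+|T|=2g+2\tag{1}$$
for an integer $g\ge2$. Let $x:E\to\mathbb P^1$ and $t:E'\to\mathbb P^1$ be the quotients by $\pm1$, and let $\psi_\alpha,\psi_\beta$ be the induced maps of $\mathbb P^1$. We attach to $(\alpha,\beta,T)$ the double cover of $\mathbb P^1_x\times\mathbb P^1_t$ branched along
$$\{t=\psi_\alpha(x)\}\ \cup\ \{t=\psi_\beta(x)\}\ \cup\ \big(x(T)\times\mathbb P^1\big).$$

**3.2. Proposition:** *This double cover is the stable model of a pencil of genus $g$, with $\omega^2=4g-4$ and exactly four singular fibres. The genera so obtained are those for which one of $g,\ 2g\pm1,\ 4g\pm1,\ 4g\pm3$ is a power of $p$.*

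**Proof:** Put $S=t(E'[2])$. The fibre of $\psi_\alpha$ over $t(Q)$ is the divisor $\sum_{\alpha P=Q}x(P)$. It is reduced if $2Q\ne0$. If $2Q=0$, the point $x(P)$ is simple for $P\in E[2]$ and double otherwise. The same holds for $\beta$.

The two graphs meet where $\alpha P=\pm\beta P$, that is, above $x(H)$. Hence two components of the branch curve meet only above $x(E[2])$, and no three of them meet. So the branch divisor of each fibre has multiplicities at most two, and it is reduced outside $S$. Thus all fibres are stable of genus $g$.

The fibre over $t(0)$ has a non-separating node. By 1.2, all four fibres over $S$ are singular. Since $\omega$ is the pull-back of $\mathcal O(g-1,1)$, we have $\omega^2=4g-4$.

For $|H|=4,2,1$, equation (1), with $q$ odd and $|T|\le4-|H|$, gives respectively
$$q=g,\qquad q=2g\pm1,\qquad q\in\{4g\pm1,\,4g\pm3\}.$$
All these cases occur. Indeed, take a Legendre curve $E$ over $\mathbb F_q$. Its Frobenius endomorphism $\phi$ is the identity on $E[2]$, so $(1\pm\phi)/2\in\operatorname{End}E$. For any subgroup $H\subset E[2]$, let $\gamma:E\to E/H$ be the quotient map, and put $\alpha=\gamma(1+\phi)/2$ and $\beta=\gamma(1-\phi)/2$. $\square$

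For $g=2$, this gives examples for $p=3,5,7,11$.

**3.3. Example:** Let $p=2$ and $\zeta^2+\zeta+1=0$. Put
$$A=tx^2,\qquad B=(t+1)(x+1)^2,\qquad C=t+\zeta,$$
$$h=x(A+B)+A+C=t(x^2+x+1)+x^3+x+\zeta.$$
Note that $A+B+C=(x+\zeta)^2$. Consider the curves of bidegree $(2,3)$ in $\mathbb P^1_z\times\mathbb P^1_x$ given by
$$(A+B+C)z^2+hz+Ax=0.$$

Let $t\notin\{0,1,\zeta,\infty\}$. At a singular point we have $h=0$. This excludes $x=\infty$, and also $z=\infty$, since $h(\zeta)=1$. The remaining equations are $(A+B)z=A$ and $(A+B+C)z^2=Ax$. With $h=0$, they give $ABC=0$. So $x\in\{0,1\}$, where $h=t+\zeta\ne0$. The curve is therefore smooth, of genus two.

For $t=0,1,\zeta,\infty$, the curve contains $z=0,\ z=1,\ z=x,\ z=\infty$ respectively. The residual curve is smooth and rational. It meets this component above the three distinct zeros of $h$. We obtain a pencil of genus two with four singular fibres.

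**3.4. Example:** Let $p\ge5$. Following the construction in [Be], consider
$$y^2=x\,(x^2+tx+1)\,\big((2-t)(x^2+1)+(2t+12)x\big).$$
The binary sextic on the right has a multiple root exactly when $t\in\{2,-2,\infty\}$ or $t^2=-12$, and all its multiple roots are double. This is a pencil of genus two with five singular fibres.

**3.5. Remark:** Pencils of genus $q$ with four singular fibres can also be obtained from the Drinfeld modular curves $X_0(\mathfrak n)$, for $\mathfrak n\in\mathbb F_q[t]$ square-free of degree three (cf. [Ge] for these curves). We do not use this.

## 4. Pencils with four singular fibres and $\omega^2\le 4g-4$.

**4.1. Theorem:** *Let $p$ be odd. Every pencil with four singular fibres and $\omega^2\le4g-4$ is attached to a triple $(\alpha,\beta,T)$ as in 3.1. Hence such a pencil of genus $g$ exists if and only if one of $g,\ 2g\pm1,\ 4g\pm1,\ 4g\pm3$ is a power of $p$.*

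**Proof:** *Step 1: the pencil is a double cover of a product.* Over $\mathbb C$, this step is in [Ta-Tu-Za].

Put $N=K_X+F=\omega-F$. It is effective, because $h^0(\mathcal E(-1))\ge\lambda>0$. An irreducible curve $\Gamma$ with $N\Gamma<0$ would have $\Gamma^2<0$ and $K_X\Gamma<0$. It would thus be a $(-1)$-curve with $F\Gamma=0$, contrary to relative minimality. So $N$ is nef. Since $N^2=\omega^2-(4g-4)$, we get $N^2=0$ and $K_XN=2-2g<0$.

By Riemann–Roch, a multiple of $N$ moves. Its moving part has square zero, and defines a fibration $X\to C$ over a smooth curve $C$. By the Hodge index theorem, the general fibre $\Gamma$ is numerically proportional to $N$. So $\Gamma$ is smooth and rational, and $F\Gamma=-K_X\Gamma=2$.

The map $X\to C\times\mathbb P^1$ has degree two, and contracts exactly the vertical curves on which $\omega$ has degree zero. So the stable model is a double cover of $C\times\mathbb P^1$. Its branch divisor $Z$ belongs to $|L^2\boxtimes\mathcal O(2)|$ for a line bundle $L$ on $C$.

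Let $S$ be the set of critical values. The map $Z\to\mathbb P^1$ is finite, it is étale outside $S$, and its fibres have multiplicities at most two. There are singular fibres, so $\deg L>0$. By Hurwitz's formula,
$$\deg(T_C^2\otimes L^{-2})=2-2g<0.$$

*Step 2: the differential equation.* Let $f(t)(d/dt)^2$ be a section of $T^2_{\mathbb P^1}$ with divisor $S$. Its image under the differential of $x:Z\to C$ is a section $f\dot x^2$ of $x^*T_C^2$, which is regular on $Z$ by 2.1. The obstruction to extending it to $C\times\mathbb P^1$ lies in
$$H^1\big((T_C^2\otimes L^{-2})\boxtimes\mathcal O(-2)\big)=H^0(C,T_C^2\otimes L^{-2})=0.$$
So $f\dot x^2=Y(x)$ on $Z$, for some $Y\in H^0(C,T_C^2)$. Some component of $Z$ dominates $C$, with degree at most $2<p$. Hence $Y\ne0$, and $C$ has genus at most one.

Suppose that $C$ has genus one. Then $Y$ has no zero, so by 2.1(ii) the curve $Z$ is smooth and étale over $C$. Its discriminant is then a nowhere vanishing section of $L^4$, which is impossible.

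So $C=\mathbb P^1$. On the normalization $\tilde Z$ of any component of $Z$ dominating $C$, we have
$$\frac{dx^2}{Y(x)}=\frac{dt^2}{f(t)}.\tag{2}$$
The right side has no zeros. Its poles are simple, and form the set $U$ of points over $S$ at which $t$ is unramified. It follows that the quartic $Y$ has four distinct roots, and that $\tilde Z\to C$ is ramified only above them. Let $E$ and $E'$ be the double covers of $\mathbb P^1$ defined by $Y$ and $f$.

The other components of $Z$ are lines $\{c\}\times\mathbb P^1$. Such a line meets $\tilde Z$, and can only do so in $U$.

*Step 3: no component has degree two over $C$.* Suppose that $\tilde Z\to C$ has degree two, with involution $\sigma$. Then $t\circ\sigma\ne t$. Since $Z$ is smooth outside $S$:
$$t(z)=t(\sigma z)\notin S\quad\Longrightarrow\quad z=\sigma z.\tag{3}$$

Assume first that there are four branch points. Then $\tilde Z=E$, $\sigma=-1$ and $U=\emptyset$. By (2), $t$ lifts to a map $P\mapsto\alpha P+Q$ to $E'$, with $\alpha$ a separable isogeny, and $2Q\ne0$. Applying (3) gives $\alpha^{-1}(E'[2])\subset E[2]$, so $\deg\alpha=1$. There are no lines, and we find $2g+2=2$, which is absurd.

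Assume next that there are two branch points. Then $\tilde Z$ is rational, $|U|=4$, and $\sigma$ permutes $U$ without fixed points. So $\sigma$ is induced by a translation of order two on the double cover of $\tilde Z$ branched at $U$. By (2), $t$ lifts to a map from this double cover to $E'$. Hence $t\circ\sigma=\sigma'\circ t$, where $\sigma'$ is induced by a translation of order two on $E'$. The two fixed points of $\sigma'$ lie outside $S$, so (3) gives $\deg(t|_{\tilde Z})=1$. There are at most two lines, and we find $2g+2\le3$, which is again absurd.

*Step 4: conclusion.* Thus $Z$ consists of two graphs and some lines. By (2), the graphs lift to maps $\alpha,\beta:E\to E'$, compatible with the involutions and having the same non-zero differential.

The graphs meet, and each meeting point lies above a root of $Y$ and a point of $S$. Use one of them to choose the origins of $E$ and $E'$. Then $\alpha$ and $\beta$ are isogenies, $\alpha+\beta$ is separable, and $\alpha-\beta$ is non-zero and inseparable. Their kernels on $E(k)$ give the meeting points, so they lie in $E[2]$. As $\alpha+\beta$ and $\alpha-\beta$ agree on $E[2]$, these kernels are the same group $H$.

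Each line lies above a point of $E[2]$. This point is not in $H$, since no fibre of $Z$ has a triple point. So we are in the situation of 3.1, and the last assertion follows from 3.2. $\square$

## 5. The Kodaira–Spencer form of a pencil of genus two.

In this section $p$ is odd and $g=2$. We assume that $\pi$ is smooth outside a set $S$ of four points, and that each fibre over $S$ has toric rank two.

**5.1. The sextic.** A basis $\omega_1,\omega_2$ of $\mathcal E$ at the generic point determines an equation $y^2=D(x)$, by $x=\omega_2/\omega_1$ and $\omega_1=dx/y$. We regard $D$ as a binary sextic. Then $D(x)\,\omega_1^6\otimes(\omega_1\wedge\omega_2)^{-2}$ is a well-defined rational section of $\operatorname{Sym}^6\mathcal E\otimes(\det\mathcal E)^{-2}$. Outside $S$ it is regular, with distinct roots.

Let $t$ be a local parameter at $s\in S$. There are two cases (cf. [Li] for the stable models in genus two).

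(a) *The stable fibre has no separating node.* The canonical map of the stable model is then a finite double cover. So $D$ is regular at $s$, its reduction has roots of multiplicity at most two, and there are two or three twins. We put $\tau_s=0$.

(b) *The stable fibre consists of two nodal cubics, joined by a node of thickness $\tau=\tau_s$.* We call $s$ a *separating point*. In a suitable local basis of $\mathcal E$, with coordinate $X$,
$$D=c\,t^{-\tau}\prod_{i=1}^3(X-t^\tau u_i)\prod_{j=1}^3(1-t^\tau\tilde u_jX),\qquad c\in\mathcal O^\times.\tag{4}$$
Here $P(u)=\prod(u-u_i)$ lies in $\mathcal O[u]$ and reduces to $(u-a)^2(u-b)$, with $a\ne b$. Let $m$ be the thickness of its twin. We define $\tilde P,\tilde a,\tilde b,\tilde m$ in the same way.

To see (4), note that the quotient by the hyperelliptic involution degenerates to two lines, crossing with thickness $2\tau$, each of which carries three branch points. Choose coordinates $u,\tilde u$ on them with $u\tilde u=t^{-2\tau}$, and put $X=t^\tau u$. With the normalization (4), $dX/y$ and $X\,dX/y$ reduce to generators of the dualizing sheaves of the two cubics. So they form a basis of $\mathcal E$.

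Let $\delta_s\ge2$ be the sum of the thicknesses of the twins at $s$. The discriminant of $D$ is a section of $(\det\mathcal E)^{10}$, and counting its zeros gives
$$10\lambda=\sum_{s\in S}(\delta_s+2\tau_s).\tag{5}$$

Write $\mathcal E=\mathcal O(e_1)\oplus\mathcal O(e_2)$, with $e=e_2-e_1\ge0$. After clearing the poles of $D$, the coefficients of $\omega_1^6$ and $\omega_1^5\omega_2$ are sections of line bundles of degrees $\lambda+\sum\tau_s-3e$ and $\lambda+\sum\tau_s-2e$. They are not both zero, so
$$2e\le\lambda+\sum\tau_s.\tag{6}$$

**5.2. The form $\kappa$.** Let $x_1,\dots,x_6$ be the roots of $D$. For a family $\varphi=(\varphi_i)$ of elements of $T^{\otimes2}_{x_i}\mathbb P^1$, put
$$\langle\varphi\rangle=\sum_i\operatorname{Res}_{x_i}\Big(\varphi_i\,\frac{dx^3}{D}\Big).$$
If all roots are finite, this is $\sum\varphi_i/D'(x_i)$. By the residue theorem and a dimension count, $\langle\varphi\rangle=0$ if and only if the $\varphi_i$ are the values of a polynomial of degree at most four. A change of basis multiplies $dx^3/D$ by its determinant.

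For $h=h(x)\omega_1^2\in\operatorname{Sym}^2\mathcal E$, put
$$\kappa(h)=\langle h\dot x\rangle\,dt=\sum_i\operatorname{Res}_{x_i}\Big(\dot x_i\frac d{dx}\cdot\frac{h\,dx^2}{D}\Big)\,dt.$$
A change of basis alters the velocities $\dot x_i$ by the values of a global vector field. So $\kappa$ does not depend on the basis. Choosing a coordinate in which three roots are constant, we see that:

$(*)$ *If $h$ has two of the $x_i$ as its roots, then $\kappa(h)=0$ if and only if the cross-ratio of the other four has derivative zero.*

In particular, $\kappa=0$ if and only if the Kodaira–Spencer class is zero. The roots lie in $k((t^{1/2}))$ at each $s\in S$. So if a cross-ratio has derivative zero, twice its valuation is divisible by $p$.

**5.3. Lemma:** *(i) At a separating point, put $\mu=m/(2(a-b))$ and $\tilde\mu=\tilde m/(2(\tilde a-\tilde b))$. In the basis of (4), the following quantities are integral, and modulo $t$:*
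$$c\langle\partial X\rangle\equiv\mu,\qquad c\langle X^2\partial X\rangle\equiv\tilde\mu,$$
$$c\,t^{-\tau}\langle X\partial X\rangle\equiv2\tau+\mu a+\tilde\mu\tilde a,\qquad c\,t^{-\tau}\langle(\partial X)^2\rangle\equiv2\tau(\mu a-\tilde\mu\tilde a).$$

*(ii) The form $\kappa$ is a morphism $\operatorname{Sym}^2\mathcal E\to\Omega^1(\log S)=\mathcal O(2)$. Its discriminant at $s\in S$ is a non-zero constant times $m_1m_2$, or times $m_1m_2+m_2m_3+m_3m_1$, according as there are two or three twins, of thicknesses $m_j$.*

**Proof:** (i) On the first triple, $\partial X=t^\tau w$ with $w=\tau u+\partial u$, and $D'(X)=c\,t^\tau P'(u)(1+O(t))$. For $\varphi\in\mathcal O[u]/(P)$, the sum $\sum\varphi(u_i)/P'(u_i)$ is the coefficient of $u^2$ in the quadratic representative of $\varphi$. By 2.1, modulo $(t,P)$ we have
$$\partial u\equiv\varepsilon:=\mu(u-a)(u-b),\qquad u\varepsilon\equiv a\varepsilon,\qquad\varepsilon^2\equiv0.$$
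Hence
$$w\equiv\tau u+\varepsilon,\qquad uw\equiv\tau u^2+a\varepsilon,\qquad w^2\equiv\tau^2u^2+2\tau a\varepsilon.\tag{7}$$
So the first triple contributes $\mu,\ 0,\ \tau+\mu a,\ \tau^2+2\tau\mu a$ to the four quantities. Passing to $1/X$ changes the sign of $dX^3/D$ and of $X\,d/dX$. So the second triple contributes $0,\ \tilde\mu,\ \tau+\tilde\mu\tilde a,\ -\tau^2-2\tau\tilde\mu\tilde a$.

(ii) Case (b) follows from (i). In case (a), let $a_j$ be the double roots of the reduction $\bar D$. By 2.1, the residue of $\kappa(h)$ is $\sum_jm_jh(a_j)/\bar D''(a_j)$. For two twins, this is a diagonal form. For three twins, $\bar D=Q^2$, and the form is proportional to $\sum m_jr_j^2$ on the plane $\sum r_j=0$, where $r_j=l(a_j)/Q'(a_j)$ for a linear form $l$. $\square$

## 6. The least number of singular fibres in genus two.

**6.1. Question.** For a given genus, in which characteristics is there a pencil with four singular fibres?

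**6.2. Theorem (Main Result).** *In characteristic $p>0$, the least number of singular fibres of a pencil of genus two is $4$ if $p\le11$, and $5$ if $p\ge13$.*

By [Ng], every pencil has at least four singular fibres. The required examples are 3.2, 3.3 and 3.4. It remains to prove:

**6.3. Theorem.** *If $p\ge13$, no pencil of genus two is smooth outside a set $S$ of four points.*

Suppose that $\pi$ is such a pencil, with $p\ge13$. By 1.1, we may assume that its Kodaira–Spencer class is not zero. We need four lemmas about $\pi$.

**6.4. Lemma.** *Each fibre over $S$ has toric rank two.*

**Proof.** By 1.2, the four toric ranks are equal.

Suppose that they are $0$. The Jacobian $J$ then has good reduction everywhere, so $J[2]$ is constant and the six branch points are rational. There is a singular fibre, since $M_2$ is affine. Each singular fibre splits the branch points into two triples. Say that $123|456$ occurs. Label each of the other nine splittings by the pair $(i,j)\in\{1,2,3\}\times\{4,5,6\}$ that it exchanges.

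The cross-ratio of $i,i',j,j'$ degenerates at $123|456$. So it is not constant, and takes each of the values $0,1,\infty$. Hence $(i,j)$ or $(i',j')$ occurs whenever $i\ne i'$ and $j\ne j'$. The missing pairs therefore lie in one row or one column. This gives at least seven singular fibres, a contradiction.

Suppose that the toric ranks are $1$. Then $J$ contains a constant elliptic curve $E_0$. The complementary curve $E_1$ has multiplicative reduction on $S$, and good reduction elsewhere. For some $n\ge2$, the polarization pulls back to $n$ times the product polarization on $E_0\times E_1$. The kernel of $E_0\times E_1\to J$ is the graph of an anti-isometry $\iota:E_0[n]\to E_1[n]$ (cf. [Ka]).

If $p\mid n$, then $E_1$ has a rational point of order $p$. So $\mathbb P^1$ dominates the Igusa curve of level $p$, which has $(p-1)/2>4$ cusps (cf. [Ka-Ma], Chapter 12). This is impossible. Hence $p\nmid n$, and $(E_1,\iota)$ defines a surjection from $\mathbb P^1$ onto $X(n)$. Counting cusps gives $n\le3$.

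Let $\varphi:E_0\to E_0'$ be an isogeny of degree $n-1$. It induces an anti-isometry on $n$-torsion, so $(E_1,\iota)$ specializes to $(E_0',\varphi)$ at some point outside $S$. As in [Ka], consider the map
$$(P,Q)\longmapsto(P+\varphi^\vee Q,\ \varphi P-Q).$$
Its kernel is the graph of $\iota$, and it multiplies the product polarization by $n$. So the Jacobian of a smooth fibre is a polarized product, a contradiction. $\square$

Section 5 therefore applies.

**6.5. Lemma.** *One has $\lambda=2$, and $\kappa$ is everywhere non-degenerate.*

**Proof.** Suppose that $\kappa$ has generic rank one. By 5.3(ii), $p$ divides $m_1m_2$ or $m_1m_2+m_2m_3+m_3m_1$ at each $s\in S$. If $\delta_s\le7$, this integer is at most $12$, or is $14$, $15$ or $16$. Hence $\delta_s\ge8$, and (5) gives $\lambda\ge4$.

The form $\kappa$ factors through a quotient line bundle $L$ of $\mathcal E$, by a non-zero section $\gamma$ of $L^{-2}(2)$. Let $x_0$ be the corresponding section of $\mathbb P(\mathcal E)$. Then $\gamma^3D(x_0)$ is a rational section of $\mathcal O(6-2\lambda)$. If it is zero, $\gamma^2D'(x_0)$ is a non-zero rational section of $\mathcal O(4-\lambda)$.

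These sections are regular. Only a separating point needs checking. There we may assume by symmetry that $X(x_0)$ is integral. Put $j=\min(\tau,\operatorname{ord}X(x_0))$. By 5.3(i), $\operatorname{ord}\gamma+j\ge\tau$. By (4), $\operatorname{ord}D(x_0)\ge3j-\tau$ and $\operatorname{ord}D'(x_0)\ge2j-\tau$, which proves regularity.

It follows that $x_0$ is a root of $D$ and that $\lambda=4$. By $(*)$, all cross-ratios of the other five roots have derivative zero. At each $s$, some twin of thickness $m$ can be completed, within these five roots, to a quadruple with a cross-ratio of valuation $m/2$. In case (b), for instance, take the triple not containing $x_0$ and one further root. So $p\mid m$, and $\sum\delta_s\ge52$. This contradicts (5).

Thus $\det\kappa$ is a non-zero section of $\mathcal O(4-2\lambda)$. It remains to exclude $\lambda=1$. In that case (5) gives $\sum\tau_s\le1$, and $e$ is odd. By (6), $e=\sum\tau_s=1$. The two coefficients used in (6) are then $0$ and a non-zero constant. So $D$, with its pole cleared, has a simple root in every fibre. This contradicts (4). $\square$

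From now on (5) reads
$$\sum_{s\in S}(\delta_s+2\tau_s)=20.\tag{8}$$
In particular, $\sum\tau_s\le6$.

**6.6. Lemma.** *One has $\mathcal E=\mathcal O(1)^2$. Let $x$ be the coordinate given by a basis of $H^0(\mathcal E(-1))$. Then the roots of $D$ satisfy*
$$f(t)\dot x^2=Y(x,t),$$
*where $Y$ is a quartic in $x$ whose coefficients are rational functions, regular outside the separating points.*

**Proof.** The isotropic lines of $\kappa$ form an étale double cover of $\mathbb P^1$, which splits. So $\mathcal E$ is a sum of two isotropic line bundles. Choose $t$ with $\infty\notin S$, and trivialize these line bundles over $\mathbb A^1$. In the resulting coordinate $x$, the function $f\langle x\dot x\rangle$ is a non-zero constant.

We claim that $\rho:=f\langle\dot x^2\rangle$ is regular on $\mathbb A^1$. In case (a), this follows from 2.1(ii). At a separating point, the velocity $\partial x$ is written in the coordinate $X$ as $\partial X+v(X)$, with $v\in t\mathcal O[X]$ quadratic. By 5.3(i),
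$$\langle(\partial X+v)^2\rangle=\langle(\partial X)^2\rangle+2\langle v\,\partial X\rangle\in t\mathcal O,$$
which proves the claim.

At $\infty$, a local basis of $\mathcal E$ has the coordinate $t^{\pm e}x$. In this coordinate the derivatives of the roots are $O(t^{-2})$. Since $\kappa$ is non-degenerate at $\infty$, we obtain
$$\frac{\rho}{f\langle x\dot x\rangle}=\mp\frac{2e}{t}+O(t^{-2}).$$
The left side is a polynomial. So $\rho=0$ and $p\mid e$. By (6) we have $e\le4$, hence $e=0$.

The vanishing of $\rho$ says that the values $f\dot x_i^2$ are those of a quartic $Y$. A quartic is determined by its restriction to a divisor of degree six, also modulo a local parameter. So 2.1(ii) shows that $Y$ is regular outside the separating points. These statements are unaffected by a constant change of basis. $\square$

In such a coordinate $x$, the form $\kappa$ has constant coefficients. The coefficients of $D$ are rational sections of $\mathcal O(2)$.

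**6.7. Lemma.** *Let $s$ be a separating point, with local parameter $t$. Choose $x$ as in 6.6 so that the two triples reduce to $0$ and $\infty$.*

*(i) One has $\kappa(x)=0$ and $\kappa(1)\kappa(x^2)\ne0$, and $D$ has the form (4) with $X=x$.*

*(ii) The quartic $Y$ has a simple pole at $s$, with residue proportional to $x^2$. For a constant $c_s\ne0$,*
$$t^{1-2\tau}Y(t^\tau u,t)\equiv c_s\big(u^2-2(a+b)u+2ab\big)\pmod t.$$
*The same holds for $x^4Y(1/x,t)$, with $\tilde a,\tilde b$ and the same $c_s$.*

*(iii) The function $Y(0,t)$ vanishes at $s$ to order at least $2\tau-1$, with equality unless $p\mid m+2\tau$. The same holds at $x=\infty$, with $\tilde m$.*

**Proof.** (i) We may take $X=(x-\xi)/(1-\eta x)$, with $\xi,\eta\in t\mathcal O$. By 5.3(i), $\kappa((x-\xi)(1-\eta x))=O(t^\tau)$. So $\kappa(x)=0$, whence $\kappa(1)\kappa(x^2)\ne0$, and
$$\xi\,\kappa(1)+\eta\,\kappa(x^2)=O(t^\tau).$$
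In the coordinate $x$, the velocity $\partial X$ is $\partial x-v(x)$, where
$$v=\frac{(1-\eta x)\,\partial\xi-x(x-\xi)\,\partial\eta}{1-\xi\eta}.$$
We have $\langle(\partial x)^2\rangle=0$ by 6.6, and $\langle(\partial x-v)^2\rangle=O(t^\tau)$ by 5.3(i). Hence $\kappa(v)=O(t^\tau)$, that is,
$$\partial\big(\xi\,\kappa(1)-\eta\,\kappa(x^2)\big)=O(t^\tau).$$
Since $\tau<p$, the two estimates give $\xi,\eta=O(t^\tau)$. This proves (i).

(ii) Now $\langle x\,\partial x\rangle=\langle(\partial x)^2\rangle=0$. So 5.3(i) gives
$$\mu a=\tilde\mu\tilde a=-\tau,\tag{9}$$
and (7) becomes $w^2\equiv-\tau^2(u^2-2(a+b)u+2ab)$.

Let $M$ be the $\mathcal O$-module of quartics $R=\sum R_jx^j$ with $\operatorname{ord}R_j\ge\tau|j-2|$. Map it to $\mathcal O[u]/(P)\oplus\mathcal O[\tilde u]/(\tilde P)$ by $R\mapsto t^{-2\tau}R(t^\tau u)$ and the analogous formula at $\infty$. This map is injective modulo $t$, so its image is saturated. The quartic $t^2Y/f$ maps to the integral element $(w^2,\tilde w^2)$. It therefore lies in $M$, and (ii) follows.

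(iii) Equation (9) says that $a\ne0$ and $2\tau b=(m+2\tau)a$. Put $u=0$ in (ii). $\square$

**Proof of Theorems 6.2 and 6.3.** Let $d$ be the number of separating points. For each of them, let $q_s(x)$ be the quadratic form vanishing at the reductions of the two triples. The residue of $Y$ at $s$ is proportional to $q_s^2$.

**Case 1: $d=0$.** Noether's formula and (8) give $\omega^2=12\lambda-20=4$. By 4.1, $p\le11$, a contradiction.

**Case 2: $d=1$.** In the coordinate of 6.7, the function $Y(0,t)$ has a zero and no pole, so it is zero. The same holds at $x=\infty$. Thus $p$ divides $m+2\tau$ and $\tilde m+2\tau$. By (8), $m+\tilde m+2\tau\le14$. The only possibility is that $p=13$, $\tau=6$, $m=\tilde m=1$, and each of the other singular fibres has two twins of thickness $1$.

In this situation $D(0)$ is a section of $\mathcal O(2)$ vanishing to order at least $2\tau$, so it is zero. Hence $0$, and likewise $\infty$, is a root of $D$. Since $\kappa(x)=0$, the cross-ratio of the other four roots has derivative zero.

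A twin of thickness $1$ contains no rational root. So at another singular fibre these four roots form the two twins, and one of their cross-ratios has valuation $1$. This is a contradiction.

**Case 3: $d\ge2$.** Write $D=c_0\prod l_i$, with $l_i$ linear, and put
$$\Pi=c_0^5\prod_{i<j}\kappa(l_il_j).$$
This is a form of degree five in the coefficients of $D$, hence a rational section of $\mathcal O(10)$. It is regular outside the separating points. At a separating point, the nine pairs joining the two triples give the factors
$$\kappa\big((x-t^\tau u_i)(1-t^\tau\tilde u_jx)\big)=-t^\tau\big(u_i\,\kappa(1)+\tilde u_j\,\kappa(x^2)\big),\tag{10}$$
and the other factors $\kappa(l_il_j)$ are units. So $\Pi$ vanishes there to order at least $9\tau-5\tau=4\tau$.

We first show that $\Pi\ne0$. Otherwise some $\kappa(l_il_j)$ is zero. At each separating point, the complementary quadruple then has two roots in each triple. It has a cross-ratio whose valuation lies between $2\tau$ and $2\tau+(m+\tilde m)/2$. By $(*)$, $4\tau+m+\tilde m\ge13$. This implies $\delta_s+2\tau_s\ge8$, with equality only if $\tau=3$ and $m=\tilde m=1$.

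By (8), we then have $d=2$, with equality at both points. The function $Y(0,t)$ has a zero of order exactly $5$, by 6.7(iii), and at most one pole, which is simple. This is absurd.

So $\Pi\ne0$, and $4\sum\tau_s\le10$. Thus $d=2$, with $\tau=1$ at both points. Place them at $t=0$ and $t=\infty$. By (8), every twin has thickness at most $9$. So 6.7(iii) shows that, for each root $x_0$ of $q_0$, the function $Y(x_0,t)$ has a simple zero at $t=0$. It must have a pole at $\infty$, so $q_0$ and $q_\infty$ have no common root. Together with the same statement at $t=\infty$, this forces
$$Y=c_1\,q_0^2/t+c_2\,q_0q_\infty+c_3\,t\,q_\infty^2,\qquad c_i\in k.$$

Choose $x$ so that $q_0=x$ and $\kappa(x^2)=-\kappa(1)$. Since $\kappa(q_\infty)=0$, the quadratic $q_\infty$ is palindromic. Hence $x^4Y(1/x,t)=Y(x,t)$, and 6.7(ii) gives $\{a,b\}=\{\tilde a,\tilde b\}$.

The reductions of $P$ and $\tilde P$ thus have two distinct common roots, so their resultant is divisible by $t^2$. By (10), $\Pi$ vanishes to order at least $6$ at $t=0$. The same argument applies at $t=\infty$. A non-zero section of $\mathcal O(10)$ cannot have twelve zeros.

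This proves Theorem 6.3, and with it Theorem 6.2. $\square$

## References.

[Be] A. Beauville, *Le nombre minimum de fibres singulières d'une courbe stable sur $\mathbb P^1$*, Astérisque 86, 97–108, (1981).

[Ge] E.-U. Gekeler, Drinfeld Modular Curves, Lecture Notes in Math. 1231, Springer, (1986).

[Ka] E. Kani, *The number of curves of genus two with elliptic differentials*, J. Reine Angew. Math. 485, 93–121, (1997).

[Ka-Ma] N. Katz and B. Mazur, Arithmetic Moduli of Elliptic Curves, Annals of Math. Studies 108, (1985).

[Li] Q. Liu, *Courbes stables de genre 2 et leur schéma de modules*, Math. Ann. 295, 201–222, (1993).

[Ng] K. V. Nguyen, *A remark on semi-stable fibrations over $\mathbb P^1$ in positive characteristic*, Compositio Math. 112, 41–44, (1998).

[Su-Xu] H. M. Sun and W.-Y. Xu, *Arakelov inequalities for fibered surfaces in positive characteristic*, arXiv:2610.02760, (2026).

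[Sz] L. Szpiro, *Propriétés numériques du faisceau dualisant relatif*, Astérisque 86, 44–78, (1981).

[Ta] S.-L. Tan, *The minimal number of singular fibers of a semistable curve over $\mathbb P^1$*, J. Algebraic Geom. 4, 591–596, (1995).

[Ta-Tu-Za] S.-L. Tan, Y. Tu and A. G. Zamora, *On complex surfaces with 5 or 6 semistable singular fibers over $\mathbb P^1$*, Math. Z. 249, 427–438, (2005).

[Vo] P. Vojta, *Diophantine inequalities and Arakelov theory*, appendix to S. Lang, Introduction to Arakelov Theory, Springer, (1988).

[Xi] G. Xiao, Surfaces fibrées en courbes de genre deux, Lecture Notes in Math. 1137, Springer, (1985).
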